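\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Algebraic $5$-functions]{On supercongruences of order five for a certain class of algebraic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct non-rational algebraic power series whose coefficients satisfy Gauss congruences modulo $p^{5r}$, and hence non-rational algebraic $5$-functions in the sense of Schwarz, Vologodsky and Walcher.
\end{abstract}

\maketitle

\section{Introduction}
Congruences between the $pk$-th and the $k$-th coefficients of a power series occur in combinatorics \cite{BHS},\cite{St} and in mirror symmetry, where they express the integrality of instanton numbers \cite{KSV},\cite{SVW1},\cite{SVW2}. For algebraic series which are not rational, the strongest congruences of this kind that we know of in the literature have order three, like the classical ones for binomial coefficients. In this paper we show that order five occurs.

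\begin{definition}[\cite{SVW1}]
A sequence of integers $(a_k)$ satisfies the \emph{Gauss congruences of order $s$} at a prime $p$ if
\begin{equation}\label{gauss}
a_{p^rk}\equiv a_{p^{r-1}k}\pmod{p^{sr}}\qquad\text{for all }r,k\geq 1.
\end{equation}
If this holds at every prime, then $V=\sum_{k\geq1}a_kt^k/k^s$ is called an \emph{$s$-function}. Equivalently, $V=\sum_{d\geq 1}n_d\,\mathrm{Li}_s(t^d)$ with all $n_d\in\mathbb{Z}$. We call $V$ algebraic, or rational, if $\sum a_kt^k$ is so.
\end{definition}

\begin{example}
By the theorem of Jacobsthal and Kazandzidis \cite{Br},\cite{Kaz}, for $p\geq5$ and $m,n\geq 0$ we have
\begin{equation}\label{jac}
\binom{p^r(m+n)}{p^rm}\equiv\binom{p^{r-1}(m+n)}{p^{r-1}m}\pmod{p^{3r}}.
\end{equation}
In particular the coefficients of $(1-4t)^{-1/2}$ satisfy \eqref{gauss} with $s=3$ at these primes.
\end{example}

In \cite{SVW1},\cite{SVW2}, Schwarz, Vologodsky and Walcher obtain $2$-functions from normal functions of algebraic cycles, and they prove that framing preserves $2$-functions; this gives many algebraic examples with $s=2$. M\"uller describes the rational $2$-functions in \cite{Mu1}, and studies congruences of order $3$ for their framings in \cite{Mu2}. Rational $s$-functions such as $\mathrm{Li}_s$ exist for every $s$, so the question left by these works is whether a \emph{non-rational} algebraic $s$-function can exist for $s\geq4$.

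The same threshold appears in several variables. Straub \cite{St} gives rational functions whose whole array of Taylor coefficients satisfies congruences of order $3$, the model being $1/(1-x-y)$ with \eqref{jac}. Order $4$ was reached recently by Shvets \cite{Sh}, for the transcendental series ${}_2F_1(\frac13,\frac13;1;27t)^3$.

Our examples come from the $j$-invariant of the Legendre family. Put
\begin{equation}
j(z)=\frac{(1-z+z^2)^3}{z^2(1-z)^2},\qquad
W(z)=-z\frac{j'(z)}{j(z)}=\frac{(1+z)(2-z)(1-2z)}{(1-z)(1-z+z^2)}.
\end{equation}
Then $W=\sum w_iz^i$, where $w_0=2$ and $w_1,w_2,\dots$ repeats the pattern $1,-5,-8,-5,1,4$. For integers $m\geq0$ and $n$, let
\begin{equation}\label{defA}
A(m,n)=[z^m]\,\frac{W(z)}{(1-z)^{n}}=\sum_{i=0}^m w_i\binom{m+n-1-i}{m-i}.
\end{equation}
Our main result is the following.

\begin{theorem}\label{mainth}
\begin{enumerate}
\item[(i)] For every prime $p\geq5$ and all $r\geq1$, $m\geq 0$, $n\in\mathbb{Z}$,
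\begin{equation}\label{main}
A(p^rm,p^rn)\equiv A(p^{r-1}m,p^{r-1}n)\pmod{p^{5r}}.
\end{equation}
\item[(ii)] There is a positive integer $D$, dividing a power of $6$, such that the numbers $D\cdot A(m,n)$ satisfy \eqref{main} for $p=2$ and $p=3$ as well.
\item[(iii)] If $m\neq n$ are positive, then $\sum_{k\geq0}A(km,kn)t^k$ is algebraic and not rational.
\end{enumerate}
Consequently, for such $m,n$, the series $D\sum_{k\geq1}A(km,kn)t^k/k^5$ is a non-rational algebraic $5$-function.
\end{theorem}

Since
\begin{equation}
\sum_{m,n\geq0}A(m,n)x^my^n=\frac{(1+x)(2-x)(1-2x)}{(1-x+x^2)(1-x-y)},
\end{equation}
the theorem also gives a rational function of two variables with congruences of order $5$. As a corollary of the proof we express the next term in \eqref{main} through the Bernoulli number $B_{p-5}$, which shows that the order is exactly $5$.

\begin{remark}
The proof has two parts. We first interpolate the difference of the two sides of \eqref{main}, divided by a binomial coefficient, by a $p$-adic power series in two variables. This is an instance of the Boyarsky principle of Dwork \cite{Dw}, and we use the Cartier operator in the manner of Beukers and Vlasenko \cite{BV}. We then show that this series vanishes on five lines through the origin. Both parts are proved in full below.
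\end{remark}

\section{Construction of the Frobenius defect}
Fix a prime $p$, with valuation $v_p$ normalized by $v_p(p)=1$. The letter $\xi$ runs over the two roots of $1-z+z^2$. These are the primitive sixth roots of unity, and
\begin{equation}\label{xi}
1-\xi=\xi^{-1}.
\end{equation}
Let $L=\mathbb{Q}_p(\xi)$ and let $\mathcal{O}$ be its ring of integers. We work with the forms
\begin{equation}\label{omega}
\omega=-\frac{dj}{j}=W\frac{dz}{z}=\frac{2\,dz}{z}+\frac{2\,dz}{z-1}-3\sum_\xi\frac{dz}{z-\xi},\qquad \eta=\frac{dz}{1-z},
\end{equation}
and, for arbitrary $m,n\in\mathbb{Z}$, with the function
\begin{equation}
f=f_{m,n}=z^{-m}(1-z)^{-n}.
\end{equation}
For $m\geq0$ we have
\begin{equation}\label{res0}
\Res_0(f\omega)=A(m,n),\qquad \Res_0(f\eta)=\binom{m+n-1}{m-1}=:J(m,n),
\end{equation}
where $J(0,n)=0$. Note that $J(m,n)$ is an integer and that
\begin{equation}\label{J}
(m+n)\,J(m,n)=m\binom{m+n}{m}.
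\end{equation}
From now on $\rho$ stands for either $\Res_0$ or $\Res_\infty$; we shall need both.

\begin{definition}
The \emph{Cartier operator} $\mathcal{C}$ is the trace of rational $1$-forms along $z\mapsto z^p$:
\[
\mathcal{C}\Big(h(z)\frac{dz}{z}\Big)=\frac1p\sum_{y^p=z}h(y)\,\frac{dz}{z}.
\]
\end{definition}

\begin{remark}\label{cartier}
On Laurent expansions at $0$ or at $\infty$, the operator $\mathcal{C}$ sends $\sum h_iz^i\frac{dz}{z}$ to $\sum h_{pi}z^i\frac{dz}{z}$. Hence
\begin{equation}\label{proj}
\rho\big(g(z^p)\,\theta\big)=\rho\big(g(z)\,\mathcal{C}\theta\big)
\end{equation}
for every rational function $g$ and rational form $\theta$. If $\theta$ is regular, or has at most a simple pole, at one of the points $0,\infty$, then the same is true of $\mathcal{C}\theta$. The map $z\mapsto z^p$ is unramified elsewhere, so a pole of order $k$ at $a\neq0,\infty$ contributes a pole of order at most $k$ at $a^p$. In particular $\mathcal{C}\frac{dz}{z-a}=\frac{dz}{z-a^p}$.
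\end{remark}

To compare $f^p=f_{pm,pn}$ with $f(z^p)$, write
\begin{equation}\label{u}
f^p=f(z^p)\,u^{-n},\qquad u=\frac{(1-z)^p}{1-z^p}=1+p\delta .
\end{equation}
Here $(1-z^p)\delta$ is a polynomial of degree at most $p$, with integer coefficients and without constant term. So the expansions of $\delta$ at $0$ and $\infty$ lie in $z\mathbb{Z}[[z]]$ and $\mathbb{Z}[[1/z]]$. The only poles of $\delta$ are simple poles at the primitive $p$-th roots of unity. Moreover $\delta(\xi)\in\mathcal{O}$, because $1-\xi^p\equiv(1-\xi)^p \pmod p$ is a unit.

\begin{example}
For $p=5$ we have $\delta=-z(1-z)(1-z+z^2)/(1-z^5)$, which vanishes at $\xi$. This happens for every $p\geq5$: in that case $\xi^p$ is again a primitive sixth root of unity, and \eqref{xi} gives $u(\xi)=\xi^{-p}/\xi^{-p}=1$.
\end{example}

\begin{proposition}\label{defect}
There are an integer $N\geq0$ and a series $K\in L[[X,Y]]$, with the coefficients of $K(p^NX,p^NY)$ tending to zero, such that
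\begin{equation}\label{Kdef}
\rho(f^p\omega)-\rho(f\omega)=K(m,n)\,\rho(f\eta)
\end{equation}
for all $m,n\in p^N\mathbb{Z}$ and both choices of $\rho$. If $p\geq5$ we can take $N=0$, and every coefficient of $K$ of total degree $d$ has valuation at least $\min_{k\geq d}v_p(p^k/k!)$.
\end{proposition}

We call $K$ the \emph{Frobenius defect}.

\begin{proof}
\emph{Step 1: expansion.} Put $\omega_k=\mathcal{C}(\delta^k\omega)$. By Remark \ref{cartier}, $\omega_0$ is obtained from \eqref{omega} by replacing $\xi$ with $\xi^p$. For $k\geq1$, the form $\delta^k\omega$ has poles of order at most $k$ at the $p$-th roots of unity and at most simple poles at the points $\xi$ and $\infty$. It is regular everywhere else, including at $0$. Therefore
\begin{equation}\label{omegak}
\omega_k=-3\sum_\xi\frac{\delta(\xi)^k\,dz}{z-\xi^p}+\sum_{i=0}^{k-1}\frac{c_{k,i}\,dz}{(1-z)^{i+1}}\qquad(k\geq1)
\end{equation}
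for some constants $c_{k,i}$. The Taylor series at $0$ of $\omega_k/dz$ lies in $\mathbb{Z}[[z]]$, so that of $h=\sum_ic_{k,i}(1-z)^{-i-1}$ lies in $\mathcal{O}[[z]]$. Then $(1-z)^kh\in\mathcal{O}[z]=\mathcal{O}[1-z]$, which shows that $c_{k,i}\in\mathcal{O}$.

The binomial series $u^{-n}=\sum_k\binom{-n}{k}p^k\delta^k$ converges $p$-adically in $\mathbb{Z}_p[[z]]$, in $\mathbb{Z}_p[[1/z]]$, and at $z=\xi$. By \eqref{u} and \eqref{proj},
\[
\rho(f^p\omega)=\sum_{k\geq0}\binom{-n}{k}p^k\rho(f\omega_k).
\]
Set
\[
J_i=\rho\Big(\frac{f\,dz}{(1-z)^{i+1}}\Big)\in\mathbb{Z},\qquad R(t)=\rho\Big(\frac{f\,dz}{z-t}\Big)\in\mathbb{Z}[t,t^{-1}],
\]
so that $J_0=\rho(f\eta)$. Inserting \eqref{omegak}, we get
\begin{multline}\label{split}
\rho(f^p\omega)-\rho(f\omega)=\sum_{k\geq1}\sum_{i=0}^{k-1}\binom{-n}{k}p^kc_{k,i}J_i\\
-3\sum_\xi\big(u(\xi)^{-n}R(\xi^p)-R(\xi)\big).
\end{multline}

\emph{Step 2: the double sum.} Exact forms have no residues, and
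\[
d\Big(\frac{zf}{(1-z)^{i}}\Big)=\Big(\frac{n+i}{1-z}-(m+n+i-1)\Big)\frac{f\,dz}{(1-z)^i}.
\]
Hence
\begin{equation}\label{rec}
(n+i)J_i=(m+n+i-1)J_{i-1}.
\end{equation}
With the notation $(x)_i=x(x+1)\cdots(x+i-1)$, it follows that $(n+1)_iJ_i=(m+n)_iJ_0$ for $i\geq0$. If $0\leq i\leq k-1$, then
\[
\binom{-n}{k}=\frac{(-1)^k}{k!}\,n\,(n+1)_i\,(n+i+1)_{k-1-i}.
\]
So the $k$-th term of the double sum in \eqref{split} equals $\frac{(-p)^k}{k!}P_k(m,n)J_0$, where
\begin{equation}\label{Pk}
P_k(X,Y)=\sum_{i=0}^{k-1}c_{k,i}\,Y\,(X+Y)_i\,(Y+i+1)_{k-1-i}\in\mathcal{O}[X,Y]
\end{equation}
has degree at most $k$. Put
\[
K^*=\sum_{k\geq1}\frac{(-p)^k}{k!}P_k .
\]
For odd $p$ we have $p^k/k!\to0$. Thus $K^*$ is a power series whose coefficients tend to zero, and those of degree $d$ have valuation at least $\min_{k\geq d}v_p(p^k/k!)$. For $p=2$ we have $2^k/k!\in\mathbb{Z}_2$, and in each summand of \eqref{Pk} at least $k/2$ of the linear factors have an even constant term. So $K^*(2X,2Y)$ is a power series whose coefficients tend to zero. In both cases the double sum is $K^*(m,n)J_0$, provided $m,n$ are even when $p=2$.

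\emph{Step 3: the case $p\geq5$.} Here $u(\xi)=1$, and $\xi\mapsto\xi^p$ permutes the two values of $\xi$. The last sum in \eqref{split} is zero, and we take $K=K^*$.

\emph{Step 4: the cases $p=2,3$.} Let $\xi'=\xi^{-1}$ if $p=2$, and $\xi'=\xi$ if $p=3$. Then $\xi^p/\xi'$ is a $p$-th root of unity, so $|\xi^p-\xi'|_p<1$. Suppose that $p$ divides $m$ and $n$. By \eqref{xi} we have $f(\xi)=\xi^{n-m}$, whence $f(\xi)^p=f(\xi')$. By \eqref{u}, $u(\xi)^{-n}=f(\xi')/f(\xi^p)$. The last sum in \eqref{split} is therefore
\begin{equation}\label{last}
\sum_\xi f(\xi')\Big(\frac{R(\xi^p)}{f(\xi^p)}-\frac{R(\xi')}{f(\xi')}\Big).
\end{equation}

Let $\ell(z)=z(1-z)f'/f=(m+n)z-m$. A direct computation gives
\[
d\Big(\frac{z(1-z)f}{z-t}\Big)=\Big(m+n-1+\frac{\ell(t)}{z-t}-\frac{t(1-t)}{(z-t)^2}\Big)f\,dz .
\]
Applying $\rho$, and using \eqref{rec} with $i=0$, we find that $R$ solves the inhomogeneous equation $t(1-t)R'-\ell(t)R=nJ_0$. Equivalently,
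\[
\Big(\frac{R}{f}\Big)'(t)=\frac{nJ_0}{t(1-t)f(t)} .
\]
As $\xi'$ and $1-\xi'$ are units, $R/f$ is represented by its Taylor series on $|t-\xi'|_p<1$. So the summand of \eqref{last} equals
\begin{equation}\label{tiny}
nJ_0\int_{\xi'}^{\xi^p}\exp\Big(m\log\frac{t}{\xi'}+n\log\frac{1-t}{1-\xi'}\Big)\frac{dt}{t(1-t)},
\end{equation}
where the integrand is expanded in powers of $t-\xi'$ and integrated term by term.

Choose $\lambda$ with $|\xi^p-\xi'|_p<\lambda<1$, and give power series in $t-\xi'$ the Gauss norm of radius $\lambda$. The two logarithms and $1/(t(1-t))$ have finite norm. Integration from $\xi'$ to $\xi^p$ is a bounded functional, since $|\xi^p-\xi'|_p^{\,i+1}\lambda^{-i}|i+1|_p^{-1}$ is bounded in $i$. Expanding the exponential, we see that for large $N$ the integral in \eqref{tiny} is a fixed power series in $m/p^N$ and $n/p^N$ whose coefficients tend to zero. This series does not depend on $\rho$. Together with Step 2, this proves \eqref{Kdef}.
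\end{proof}

\begin{remark}
It matters that the pole of $\omega_k$ at $1$ has order at most $k$. This is why the factor $(n+1)_i$ in Step 2 is absorbed by $\binom{-n}{k}$, leaving a polynomial.
\end{remark}

\section{The five lines}
Write $K=\sum_{d\geq0}K_d$, with $K_d$ homogeneous of degree $d$, and put
\begin{equation}
Q(X,Y)=Y(X+Y)(X-Y)(2X+Y)(X+2Y).
\end{equation}
Recall that $j$, and hence $\omega$, is invariant under the three involutions
\begin{equation}\label{inv}
z\mapsto1-z,\qquad z\mapsto\frac1z,\qquad z\mapsto\frac{z}{z-1}.
\end{equation}
Each of them fixes one of the points $0,1,\infty$ and exchanges the other two.

\subsection*{Proof of theorem \ref{mainth}}
The congruences follow from Proposition \ref{defect} and the next statement.

\begin{proposition}\label{lines}
For every prime $p$ and every $d$, the form $K_d$ is divisible by $Q$. In particular $K_d=0$ for $d\leq4$, and $K_5=\kappa\,Q$ for some $\kappa\in L$.
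\end{proposition}

\begin{proof}
Let $k$ be a positive multiple of $6p^N$. We claim that the residues are as follows.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c}
(m,n)&f&\rho&\rho(f\omega)&\rho(f\eta)\\ \hline
(k,0)&z^{-k}&\Res_0&4&1\\
(k,-k)&\big((1-z)/z\big)^{k}&\Res_0&4&-1\\
(k,k)&\big(z(1-z)\big)^{-k}&\Res_0&3&\binom{2k-1}{k-1}\\
(k,-2k)&\big((1-z)^2/z\big)^{k}&\Res_0&3&-\binom{2k-1}{k-1}\\
(-2k,k)&\big(z^2/(1-z)\big)^{k}&\Res_\infty&3&\binom{2k}{k}
\end{array}
\]
The last column comes from the binomial theorem. In every row $f(\xi)=1$, so \eqref{omega} and the residue theorem give
\[
\Res_0(f\omega)+\Res_1(f\omega)+\Res_\infty(f\omega)=6 .
\]
The form $\omega$ has a simple pole of residue $2$ at each of $0,1,\infty$. In the first two rows, $f$ vanishes at one of the points $1,\infty$ and takes the value $1$ at the other, so the residue at $0$ is $4$. In the last three rows, $f$ is invariant under the respective involution in \eqref{inv}, and vanishes at the point of $\{0,1,\infty\}$ fixed by it. The two remaining residues are then equal, so each of them is $3$. This proves the claim.

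The fourth column does not change when $k$ is replaced by $pk$, and the fifth is nonzero. By \eqref{Kdef}, $K(ke)=0$ for each of the vectors
\[
e=(1,0),\ (1,-1),\ (1,1),\ (1,-2),\ (-2,1).
\]
The series $\sum_dK_d(e)T^d$ converges near $0$ and its zeros accumulate at $0$, so $K_d(e)=0$ for all $d$. These five vectors span the five lines of $Q=0$.
\end{proof}

Let $m\geq0$, and suppose that $p^{r-1}$ divides $m$ and $n$. By \eqref{res0} and Propositions \ref{defect} and \ref{lines},
\begin{equation}\label{formula}
A(pm,pn)-A(m,n)=J(m,n)\Big(\kappa\,Q(m,n)+\sum_{d\geq6}K_d(m,n)\Big)
\end{equation}
whenever $r-1\geq N$.

We first prove (i), so that $p\geq5$ and $N=0$. For $k\geq6$ we have $v_p(p^k/k!)\geq k-\frac{k-1}{p-1}$, which exceeds $5$ if $p\geq7$ and exceeds $4$ if $p=5$. The coefficient of $X^4Y$ in $K_5$ is $2\kappa$. Proposition \ref{defect} now gives:
\begin{itemize}
\item if $p\geq7$, then $v_p(\kappa)\geq5$, and $K_d\equiv0\pmod{p^6}$ for $d\geq6$;
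\item if $p=5$, then $v_p(\kappa)\geq4$, and $K_d\equiv0\pmod{p^5}$ for $d\geq6$.
\end{itemize}
By homogeneity, \eqref{formula} is divisible by $p^{5+5(r-1)}=p^{5r}$ when $p\geq7$.

When $p=5$, it remains to find one more factor $5$ in $J(m,n)Q(m,n)$. Write $(m,n)=5^{r-1}(m_0,n_0)$. If $5\mid Q(m_0,n_0)$ we are done. Otherwise $5\mid m_0$ and $5\nmid n_0$, because $Q$ vanishes at every point of $\mathbb{P}^1(\mathbb{F}_5)$ except $(0:1)$. In this case \eqref{J} shows that $5\mid J(m,n)$. This proves (i).

For (ii), let $p\in\{2,3\}$, and choose an integer $c\geq0$ such that $p^cK(p^NX,p^NY)$ has coefficients in $\mathcal{O}$. If $r-1\geq N$, then \eqref{formula} has valuation at least $5(r-1-N)-c$. If $r\leq N$, we only use that $A(pm,pn)-A(m,n)$ is an integer. In both cases, multiplication by $p^{5N+5+c}$ gives a multiple of $p^{5r}$. We take for $D$ the product of these two prime powers.

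Finally we prove (iii). Let $m\neq n$ be positive, and put $a_k=A(km,kn)$ and $y(t)=\sum_{k\geq0}a_kt^k$. For small $t\neq0$, the equation $z^m(1-z)^n=t$ has exactly $m$ roots $z_1,\dots,z_m$ in $|z|<\frac12$, and they are simple. Summing the geometric series and taking residues,
\begin{equation}\label{alg}
y(t)=\frac{1}{2\pi\sqrt{-1}}\oint_{|z|=1/2}\frac{\omega}{1-tf}=\sum_{i=1}^m\frac{(1-z_i)\,W(z_i)}{m-(m+n)z_i}.
\end{equation}
Thus $y$ is algebraic.

Let $b_k=\binom{km+kn-1}{km}$. By \eqref{defA},
\[
\frac{a_k}{b_k}=\sum_{i=0}^{km}w_i\prod_{l=0}^{i-1}\frac{km-l}{km+kn-1-l}.
\]
For $k\geq2$, each factor in the product is at most $\frac{2m}{2m+2n-1}<1$, and the $w_i$ are bounded. By dominated convergence, $a_k/b_k\to W(\frac{m}{m+n})$. This limit is nonzero, since the zeros of $W$ are $-1,\frac12,2$. By Stirling's formula,
\[
a_k\sim C\,k^{-1/2}\mu^k,\qquad \mu=\frac{(m+n)^{m+n}}{m^mn^n},\quad C\neq0 .
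\]
Hence $y(t)\sim C\sqrt{\pi}\,(1-\mu t)^{-1/2}$ as $t$ increases to $1/\mu$, and $y$ is not rational.
\hfill$\square$

\begin{corollary}\label{sharp}
Let $p\geq7$, $m\geq0$, and suppose that $p^{r-1}$ divides $m$ and $n$. Then, modulo $p^{5r+1}$,
\[
A(pm,pn)-A(m,n)\equiv-\frac{7}{90}B_{p-5}\,p^5\,mn(m-n)(2m+n)(m+2n)\binom{m+n}{m}.
\]
For positive $m\neq n$, no nonzero multiple of the sequence $A(km,kn)$ satisfies the Gauss congruences of order $6$ at $p=11$.
\end{corollary}

\begin{proof}
By \eqref{formula}, \eqref{J} and the bounds above, the first statement reduces to
\begin{equation}\label{kappa}
\kappa\equiv-\tfrac{7}{90}B_{p-5}\,p^5\pmod{p^6}.
\end{equation}
The identity $A(6p,pn)-A(6,n)=K(6,n)\binom{n+5}{5}$ holds for all integers $n$, and so it holds as an identity of power series in $n$. We differentiate it at $n=0$. We have $K(6,0)=0$ and $\partial_nA(m,0)=\sum_{k=1}^mw_{m-k}/k$. Also $w_{pi}=w_i$ for $i\geq0$, and $w_{6p-k}=w_k$ for $0<k<6p$. This gives
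\begin{equation}\label{deriv}
2\cdot6^4\kappa\equiv\partial_YK(6,0)=pH\pmod{p^6},\qquad H=\sum_{0<k<6p,\ p\nmid k}\frac{w_k}{k}.
\end{equation}

To compute $H$ modulo $p^5$, let $M=p^5(p-1)$. Then $H\equiv\sum_{0<k<6p}w_kk^{M-1}$. For $k\geq1$,
\[
w_k=1-6\cdot\mathbf{1}_{2\mid k}-9\cdot\mathbf{1}_{3\mid k}+18\cdot\mathbf{1}_{6\mid k}.
\]
Bernoulli's formula for power sums therefore yields
\[
H\equiv\sum_{i=1}^{M}\frac1i\binom{M-1}{i-1}B_{M-i}\,e_i\,(6p)^i\pmod{p^5},
\]
where $e_i=1-6\cdot2^{M-1-i}-9\cdot3^{M-1-i}+18\cdot6^{M-1-i}$.

We use two classical facts \cite[Ch.~15]{IR}. First, $v_p(B_l)\geq-1$ for all $l$. Second, for even $l>0$ not divisible by $p-1$, the number $B_l/l$ is $p$-integral and its class modulo $p$ depends only on $l$ modulo $p-1$.

The terms with $i=1,3,5$ are zero. Those with $i\geq6$ have valuation at least $i-v_p(i)-1\geq5$. The term with $i=2$ disappears, because $e_2\equiv1-\frac34-\frac13+\frac1{12}=0\pmod{p^6}$. For $i=4$ we have, modulo $p$,
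\[
e_4\equiv1-\tfrac{3}{16}-\tfrac1{27}+\tfrac1{432}=\tfrac79,\qquad\tbinom{M-1}{3}\equiv-1,\qquad B_{M-4}\equiv\tfrac45B_{p-5}.
\]
So $H\equiv-\frac{7}{45}B_{p-5}(6p)^4\pmod{p^5}$, and \eqref{kappa} follows from \eqref{deriv}.

Now take $p=11$. Since $B_6=\frac1{42}$, \eqref{kappa} shows that $\kappa\neq0$. For positive $m\neq n$ we have $Q(m,n)\neq0$, so for large $r$ the valuation of $K(p^{r-1}m,p^{r-1}n)$ is $5(r-1)+v_p(\kappa\,Q(m,n))$. The valuation of $J(p^{r-1}m,p^{r-1}n)$ is independent of $r$, by \eqref{J} and Legendre's formula for the valuation of a factorial. Hence the difference of the two sides of \eqref{main} has valuation $5r+O(1)$, which proves the second statement.
\end{proof}

\begin{example}
Take $(m,n)=(1,2)$. By \eqref{alg},
\[
y=\frac{(1+z)(2-z)(1-2z)}{(1-3z)(1-z+z^2)},\qquad t=z(1-z)^2 ,
\]
so that
\[
y=2+5t+19t^2+95t^3+531t^4+3130t^5+19009t^6+117654t^7+\cdots .
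\]
For these coefficients,
\[
a_5-a_1=5^5,\qquad a_7-a_1=7^6,\qquad a_{10}-a_2=1907\cdot5^6,\qquad a_{11}-a_1=1187\cdot11^5 .
\]
For $p\geq7$, Corollary \ref{sharp} reads $a_p-a_1\equiv\frac{28}{3}B_{p-5}\,p^5\pmod{p^6}$. This accounts for the sixth power of $7$, and it agrees with $1187\equiv\frac29\pmod{11}$.
\end{example}

\section{Concluding Remarks}
Two properties of $j$ enter the proof of Theorem \ref{mainth}. Its zeros are the points where $z$ and $1-z$ are both roots of unity, and for this reason the defect in Proposition \ref{defect} is a multiple of the single residue $\rho(f\eta)$. It is also invariant under the involutions \eqref{inv}, and these supply three of the five lines. On the line $m+2n=0$ the residue of $f\eta$ at $0$ vanishes, which is why we had to use the residue at $\infty$ as well.

We have not determined the least constant $D$. It could be bounded by making Step 4 of Proposition \ref{defect} quantitative.

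By Corollary \ref{sharp}, the series constructed here stop at order $5$. We do not know whether there is a non-rational algebraic $s$-function with $s\geq6$, nor whether the possible values of $s$ are bounded.

\begin{thebibliography}{99}

\bibitem{BHS} F. Beukers, M. Houben and A. Straub, \emph{Gauss congruences for rational functions in several variables}, Acta Arith. \textbf{184} (2018), 341--362.

\bibitem{BV} F. Beukers and M. Vlasenko, \emph{Dwork crystals I}, Int. Math. Res. Not. IMRN (2021), 8807--8844.

\bibitem{Br} V. Brun, J. O. Stubban, J. E. Fjeldstad, R. Tambs Lyche, K. E. Aubert, W. Ljunggren and E. Jacobsthal, \emph{On the divisibility of the difference between two binomial coefficients}, Den 11te Skandinaviske Matematikerkongress (Trondheim, 1949), Oslo, 1952, 42--54.

\bibitem{Dw} B. Dwork, \emph{On the Boyarsky principle}, Amer. J. Math. \textbf{105} (1983), 115--156.

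\bibitem{IR} K. Ireland and M. Rosen, \emph{A classical introduction to modern number theory}, 2nd ed., Graduate Texts in Mathematics 84, Springer, 1990.

\bibitem{Kaz} G. S. Kazandzidis, \emph{Congruences on the binomial coefficients}, Bull. Soc. Math. Gr\`ece (N.S.) \textbf{9} (1968), 1--12.

\bibitem{KSV} M. Kontsevich, A. Schwarz and V. Vologodsky, \emph{Integrality of instanton numbers and $p$-adic B-model}, Phys. Lett. B \textbf{637} (2006), 97--101.

\bibitem{Mu1} L. F. M\"uller, \emph{Rational 2-functions are abelian}, preprint, 2020.

\bibitem{Mu2} L. F. M\"uller, \emph{Wolstenholme type congruences and framing of rational 2-functions}, preprint, 2021.

\bibitem{SVW1} A. Schwarz, V. Vologodsky and J. Walcher, \emph{Framing the di-logarithm (over $\mathbb{Z}$)}, String-Math 2012, Proc. Sympos. Pure Math. 90, Amer. Math. Soc., 2015, 113--128.

\bibitem{SVW2} A. Schwarz, V. Vologodsky and J. Walcher, \emph{Integrality of framing and geometric origin of 2-functions}, arXiv:1702.07135.

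\bibitem{Sh} A. Shvets, \emph{Supercongruences modulo $p^{4r}$ for the coefficients of ${}_2F_1(1/3,1/3;1;27z)^3$}, arXiv:2606.15462.

\bibitem{St} A. Straub, \emph{Multivariate Ap\'ery numbers and supercongruences of rational functions}, Algebra Number Theory \textbf{8} (2014), 1985--2008.

\end{thebibliography}

\end{document}
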